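\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\KCT}{\mathbf{KCT}_\Sigma}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\KC}{\mathbb{KC}}
\newcommand{\id}{\mathit{id}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\walk}[3]{\langle #1\mid #2\mid #3\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Completeness for Kleene-Cartesian Tape Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleene-Cartesian tape diagrams present the free rig category in which $\otimes$ gives a Cartesian bicategory and $\oplus$ a Kleene bicategory. We determine when their axioms are complete for relations. A valid inclusion $t\le s$ is derivable whenever each loop of $s$ modifies at most one wire, whatever $t$ is. Hence the axioms are complete for the positive calculus of relations with transitive closure, a problem left open by Bonchi, Di Giorgio and Di Lavore. The bound is optimal: with two wires, no sound recursively enumerable system is complete, over any signature having a symbol with two ports. We also show that Kleene algebra, together with all the star-free laws of relations, is incomplete for the calculus of relations.
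\end{abstract}

\maketitle

\section{Introduction}

Since Tarski \cite{Tar41}, a central question about any calculus of relations has been which of its laws can be derived from a few axioms. For composition, union and transitive closure, the answer is Kozen's completeness theorem for Kleene algebra \cite{Koz94}. Adding intersection and converse yields the positive calculus of relations with transitive closure, $\CR$. Its equational theory is decidable \cite{Nak25}, but completeness has been established only for fragments (Figure~\ref{fig:fragments}). Pous \cite{Pou18} asked whether $\CR$ can be axiomatised and, in particular, whether it is enough to add the laws of Kleene algebra to those of representable allegories.

Recently, Bonchi, Di Giorgio and Di Lavore \cite{BDD25} embedded $\CR$ into \emph{Kleene-Cartesian tape diagrams}, a language that also expresses imperative programs. Their main theorem is that tapes, modulo finitely many axiom schemes $\KC$, form the free Kleene-Cartesian rig category. It follows that $\KC$ is sound for $\Rel$. They leave completeness open, already for $\CR$.

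\begin{figure}[h]
\centering
\begin{tabular}{|c|ll|}
\hline
 & Fragment & Complete axioms\\
\hline
\cite{Koz94} & Regular expressions & Kleene algebra\\
\cite{EB95} & Regular expressions with converse & Kleene algebra with converse\\
\cite{DP18} & Identity-free Kleene lattices & Kleene algebra, distributive lattices\\
\cite{BDS23} & Star-free $\CR$ & Tapes without trace\\
This work & $\CR$, and all tapes of width $1$ & Kleene-Cartesian tapes\\
\hline
\end{tabular}
\caption{Completeness theorems for relations.}\label{fig:fragments}
\end{figure}

In this paper we locate exactly where completeness holds. The relevant parameter is the \emph{width} of a tape: the number of wires that a loop may modify, not counting those it only reads. Star-free tapes have width $0$, and $\CR$ lies within width $1$. We prove that every valid inclusion $t\le s$ is derivable if $s$ has width at most $1$, with no restriction on $t$ (Theorem~\ref{thm:complete}). This solves the problem of \cite{BDD25} (Corollary~\ref{cor:CR}), and extends to theories with unary tests and Hoare-style hypotheses (Corollary~\ref{cor:theories}).

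The difficulty is to find loop invariants, since the language has neither negation nor residuals. We obtain them from \emph{positive types}: conjunctions of all the properties of bounded rank that hold in a finite structure. There are finitely many such types, and for width $1$ the axioms can prove how a type changes when the structure grows (Lemma~\ref{lem:gluing}).

We then show that the result cannot be improved in terms of width. The axioms are complete for left-hand sides of width at most $i$ and right-hand sides of width at most $j$ if and only if
\[
i=0,\qquad\text{or}\qquad j\le 1,\qquad\text{or}\qquad\text{every symbol has at most one port.}
\]
In all other cases validity is $\Pi^0_1$-complete and derivability is undecidable (Theorem~\ref{thm:classification}).

Finally, our derivations use wires that $\CR$ itself does not have. We exhibit a short valid law that does not follow from Kleene algebra and all the star-free laws of relations (Theorem~\ref{thm:allegory}). The second question of Pous thus has a negative answer.

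\subsection*{Synopsis}
Section~\ref{sec:CR} recalls $\CR$, and Section~\ref{sec:tapes} recalls tapes and defines width. Positive types are introduced in Section~\ref{sec:types} and used for completeness in Section~\ref{sec:complete}. Section~\ref{sec:incomplete} proves the matching negative result. Section~\ref{sec:allegories} concerns axioms in the signature of $\CR$; one proof from that section is deferred to the appendix.

\section{The calculus of relations}\label{sec:CR}

The expressions of $\CR$ are generated from relation symbols $a,b,\dots$ by
\[
E ::= a \mid \id \mid E;E \mid E^\dagger \mid \top \mid E\cap E \mid E^* \mid \bot \mid E\cup E .
\]
The symbols denote binary relations on a set, $(\cdot)^\dagger$ is converse and $(\cdot)^*$ is reflexive and transitive closure. We write $E_1\le_\CR E_2$ when inclusion holds under every interpretation.

A \emph{Kleene algebra} is an idempotent semiring, with sum $\sqcup$, in which
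\begin{equation}\label{eq:kozen}
\begin{aligned}
\id\sqcup f;f^*&\le f^*, &\qquad f;r\le r&\implies f^*;r\le r,\\
\id\sqcup f^*;f&\le f^*, &\qquad l;f\le l&\implies l;f^*\le l .
\end{aligned}
\end{equation}
In a \emph{typed} Kleene algebra the elements are the arrows of a category. Standard consequences of \eqref{eq:kozen} are $f\le f^*$, $f^*;f^*\le f^*$ and
\begin{equation}\label{eq:bisim}
f;h=h;g\implies f^*;h=h;g^* .
\end{equation}

Our running example is
\begin{equation}\label{eq:scc}
a^*\cap(a^\dagger)^*\ \le_\CR\ \big(a\cap(a^\dagger)^*\big)^* .
\end{equation}
It holds because, if $x$ and $y$ are reachable from each other, then every edge of a path from $x$ to $y$ lies on a cycle.

\section{Kleene-Cartesian Tape Diagrams}\label{sec:tapes}

Fix a monoidal signature $\Sigma$. We assume that it has finitely many sorts and symbols. The completeness results carry over to infinite signatures, since an inclusion involves only a finite part of the signature.

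A \emph{monomial} is a word of sorts, with $1$ the empty word. A symbol $R\colon U\to V$ has $|U|+|V|$ \emph{ports}. \emph{Circuits} are the string diagrams between monomials built from symbols, identities, symmetries, and the copy and discard arrows with their converses. \emph{Tapes} are arrows between formal sums of monomials. They are built from circuits and the structural arrows of the biproduct $\oplus$, using composition, $\oplus$ and traces over monomials.

We write $\KCT$ for the category of tapes modulo $\KC$, and $\le$ or $\le_\KC$ for its order. We use only the following facts from \cite[Theorem 7.1, Sections 4 and 6, Appendix D]{BDD25}.
\begin{enumerate}
\item[(F1)] $\KCT$ is a typed Kleene algebra.
\item[(F2)] A tape is determined by its matrix of \emph{entries}, which are arrows between monomials. The order is entrywise and composition is matrix product. The trace of $t$ over $U$ has entries $t_{ij}\sqcup t_{iU};t_{UU}^*;t_{Uj}$.
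\item[(F3)] $(\KCT,\otimes,1)$ is a Cartesian bicategory, and $\otimes$ distributes over $\sqcup$ and $\bot$. Homsets are distributive lattices, and $(f^\dagger)^*=(f^*)^\dagger$.
\item[(F4)] Each interpretation $G$ of $\Sigma$ in $\Rel$ induces a functor $\sem{\cdot}_G\colon\KCT\to\Rel$ preserving all this structure.
\end{enumerate}
We call such a $G$ a \emph{structure}; its carriers may be empty. An inclusion $t\le s$ is \emph{valid} if $\sem t_G\subseteq\sem s_G$ for all $G$, and \emph{derivable} if $t\le_\KC s$. By (F4), derivable inclusions are valid.

\begin{lem}\label{lem:regular}
Every entry of a tape is equal to a \emph{regular expression over circuits}, that is, to an arrow built from circuits and $\bot$ by $\sqcup$, composition and $(\cdot)^*$.
\end{lem}
\begin{proof}
The entries of the generating tapes are circuits or $\bot$. By (F2), the property is preserved by composition, $\oplus$ and trace.
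\end{proof}

\subsection{Tapes as predicates}

It is convenient to give names to wires. A \emph{context} is a finite list of distinct sorted variables. A \emph{predicate} in a context with sorts $U$ is an arrow $1\to U$ of $\KCT$. Bending wires is an order isomorphism from arrows $f\colon U\to V$ to predicates $f(\bar u,\bar v)$, and we identify the two.

The predicates of a Cartesian bicategory support substitution of variables, $=$, $\top$, $\wedge$ and $\exists$, subject to the rules of regular logic \cite{CW87,BSS18,BSSS21}. Under this identification, $f;g$ is $\exists\bar v\,(f(\bar u,\bar v)\wedge g(\bar v,\bar w))$, and $f\otimes g$ is a conjunction in disjoint variables. By (F1) and (F3), substitution, $\wedge$ and $\exists$ distribute over finite joins, which we write $\vee$. We may therefore reason in coherent logic, writing $\varphi\vdash\psi$ for $\varphi\le_\KC\psi$. Predicates are arrows, so interderivable predicates are equal.

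Each symbol gives \emph{atoms} $R(\bar x)$, with one argument per port. Each circuit is of the form $\exists\bar z\,H$, with $H$ a conjunction of atoms and equalities. For a valuation $\rho$ of the context in $G$, we write $G\models\varphi[\rho]$ when $\rho$ belongs to $\sem\varphi_G$. By induction on the expressions of Lemma~\ref{lem:regular}, homomorphisms of structures preserve the truth of all predicates.

\subsection{Iteration and width}

Let $\theta(\bar p,\bar u,\bar v)$ be a predicate, where $\bar p$ has sorts $W$ and both $\bar u$ and $\bar v$ have sorts $V$. Define $f_\theta\colon WV\to WV$ and the \emph{iteration} $\theta^*$ by
\[
f_\theta(\bar p,\bar u,\bar p',\bar v):=(\bar p=\bar p')\wedge\theta(\bar p,\bar u,\bar v),\qquad
\theta^*(\bar p,\bar u,\bar v):=\exists\bar p'\,f_\theta^*(\bar p,\bar u,\bar p',\bar v).
\]
We call $\bar p$ the \emph{parameters}, and often omit them. In a structure, $\theta^*$ is the reflexive and transitive closure of $\theta$ for each fixed value of $\bar p$.

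\begin{lem}\label{lem:iteration}
The following hold.
\begin{enumerate}
\item $\bar u=\bar v\vdash\theta^*(\bar u,\bar v)$, \ $\theta\vdash\theta^*$, \ and \ $\theta^*(\bar u,\bar v)\wedge\theta^*(\bar v,\bar w)\vdash\theta^*(\bar u,\bar w)$.
\item Iteration commutes with substitution for the parameters, including the addition of unused parameters.
\item If $\iota(\bar p,\bar u)\wedge\theta(\bar p,\bar u,\bar v)\vdash\iota(\bar p,\bar v)$, then $\iota(\bar p,\bar u)\wedge\theta^*(\bar p,\bar u,\bar v)\vdash\iota(\bar p,\bar v)$.
\item If $\eta(\bar p)\wedge\theta_1\vdash\theta_2$, then $\eta(\bar p)\wedge\theta_1^*\vdash\theta_2^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g=\id_W\otimes\top\colon WV\to WV$. Since $\id\le g$ and $f_\theta;g\le g$, we have $f_\theta^*\le g$ by \eqref{eq:kozen}. Hence $f_\theta^*$ is the predicate $(\bar p=\bar p')\wedge\theta^*(\bar p,\bar u,\bar v)$. Point (1) now follows from the corresponding laws for $f_\theta^*$.

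For (2), let $\sigma(\bar q)$ be a tuple of variables from $\bar q$, put $\theta'=\theta(\sigma(\bar q),\bar u,\bar v)$, and let $h(\bar q,\bar p)$ be $\bar p=\sigma(\bar q)$. Both $f_{\theta'};(h\otimes\id)$ and $(h\otimes\id);f_\theta$ are the predicate $h\wedge\theta'$. By \eqref{eq:bisim},
\[
h\wedge\theta'^*(\bar q,\bar u,\bar v)=h\wedge\theta^*(\sigma(\bar q),\bar u,\bar v).
\]
Quantifying $\bar p$ gives the claim.

Point (3) is the implication $\iota;f_\theta\le\iota\implies\iota;f_\theta^*\le\iota$ for $\iota\colon 1\to WV$. For (4), add parameters $\bar w$ and apply (3) to $\theta_1$ with $\iota=\eta\wedge\theta_2^*(\bar w,\bar u)$. Then substitute $\bar u$ for $\bar w$ and use reflexivity.
\end{proof}

\begin{defi}
A predicate has \emph{width at most $k$} if it can be built from atoms and equalities by finite conjunctions and disjunctions, $\exists$, substitution, and iterations $\theta^*(\bar p,\bar u,\bar v)$ with $|\bar u|\le k$. A tape has width at most $k$ if all its entries do.
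\end{defi}

The number of parameters and the nesting of iterations are unrestricted. By Lemma~\ref{lem:regular}, every tape has finite width; we use ``width at most $\omega$'' for no restriction. An iteration over the empty tuple is $\top$, so the predicates of width $0$ are the finite disjunctions of circuits.

\begin{exa}\label{ex:scc}
We derive \eqref{eq:scc}. Take $x,y$ as parameters and put
\[
\theta_{xy}(u,v):=a^*(x,u)\wedge a(u,v)\wedge a^*(v,y),\qquad \iota(x,y):=a^*(x,y)\wedge\theta_{xy}^*(x,y).
\]
Since $a(y,y')\wedge\theta_{xy}\vdash\theta_{xy'}$, Lemma~\ref{lem:iteration}(4) gives $\iota(x,y)\wedge a(y,y')\vdash\theta_{xy'}^*(x,y)$. The same hypotheses entail $\theta_{xy'}(y,y')$, hence $\iota(x,y')$. As $\iota(x,x)$ holds, Lemma~\ref{lem:iteration}(3) yields $a^*(x,y)\vdash\theta_{xy}^*(x,y)$. Finally,
\[
a^*(y,x)\wedge\theta_{xy}(u,v)\vdash a(u,v)\wedge a^*(v,u),
\]
and Lemma~\ref{lem:iteration}(4) concludes. Note that the loop in the invariant $\iota$ reads its own endpoints on two additional wires.
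\end{exa}

\section{Positive Types}\label{sec:types}

The invariant of Example~\ref{ex:scc} was found by hand. We now construct a finite stock of invariants that suffices in general. Lattices and sublattices are always bounded.

For single variables $u,v$ of the same sort, put
\[
\walk\alpha\theta\beta:=\exists u,v\,\big(\alpha(u)\wedge\theta^*(u,v)\wedge\beta(v)\big).
\]
Here $\alpha$, $\theta$ and $\beta$ may have further variables, which act as parameters.

\begin{defi}
For a context $X$, let $L_0(X)$ be the lattice of predicates generated by the atoms and equalities over $X$. Let $L_{k+1}(X)$ be generated by $L_k(X)$ and all $\walk\alpha\theta\beta$ with $\alpha\in L_k(X,u)$, $\theta\in L_k(X,u,v)$ and $\beta\in L_k(X,v)$, where $u,v$ are fresh variables of any one sort.
\end{defi}

\begin{lem}\label{lem:finite}
Each $L_k(X)$ is finite, and a substitution of variables of $Y$ for those of $X$ maps $L_k(X)$ into $L_k(Y)$. Every predicate over $X$ of width at most $1$ lies in some $L_k(X)$.
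\end{lem}
\begin{proof}
The first two claims follow by induction on $k$, since finitely generated distributive lattices are finite and by Lemma~\ref{lem:iteration}(2). For the last, use induction on the construction of the predicate, with $\exists u\,\alpha=\walk\alpha\top\top$ and $\theta^*(x,y)=\walk{u=x}\theta{v=y}$.
\end{proof}

\begin{defi}
A \emph{pointed structure} over $X$ is a structure $G$ with a valuation $\rho\colon X\to G$. Its \emph{$k$-type} is
\[
\tp_k(G,\rho):=\bigwedge\{\varphi\in L_k(X)\mid G\models\varphi[\rho]\}.
\]
\end{defi}

The $k$-type belongs to $L_k(X)$ and is true in $(G,\rho)$.

\subsection{Gluing}

Let $(G,\rho)$ be pointed over $X$, let $Z$ be a context disjoint from $X$, and let $H$ be a conjunction of atoms and equalities over $X,Z$. Regard the variables of $Z$ as new elements, and extend $\rho$ by the identity to $\bar\rho\colon X\cup Z\to G\uplus Z$.

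The structure $G[H]$ is the quotient of $G\uplus Z$ by the least equivalence that identifies $\bar\rho(w)$ and $\bar\rho(w')$ for each equality $w=w'$ of $H$. Write $\pi$ for the quotient map and $\rho'=\pi\circ\bar\rho$. The relation $R$ of $G[H]$ consists of the images of the tuples of $R$ in $G$, together with $\rho'(\bar w)$ for each atom $R(\bar w)$ of $H$. Thus $\pi$ restricts to a homomorphism $G\to G[H]$, and $G[H]\models H[\rho']$.

The next lemma is the heart of the completeness proof.

\begin{lem}\label{lem:gluing}
If $\varphi\in L_k(X,Z)$ and $G[H]\models\varphi[\rho']$, then $\tp_k(G,\rho)\wedge H\vdash\varphi$.
\end{lem}
\begin{proof}
We use induction on $k$, simultaneously for all $X$ and $\rho$. Since $\varphi$ is a join of meets of generators, it is enough to treat generators.

\smallskip
\emph{Base case.} Put $K=\tp_0(G,\rho)\wedge H$. Let $\sim$ be the least equivalence on $X\cup Z$ containing the equalities of $H$ and the pairs $x,x'\in X$ with $\rho(x)=\rho(x')$. Then $\rho'(w)=\rho'(w')$ iff $w\sim w'$, and in that case $K\vdash w=w'$. This deals with equalities.

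Suppose that $R(\bar w)$ is true. Then either $\rho'(\bar w)=\rho'(\bar w')$ for an atom $R(\bar w')$ of $H$, or $\rho'(\bar w)=\pi(\bar g)$ for a tuple $\bar g$ of $R$ in $G$. An element of $G$ outside $\rho(X)$ is alone in its class. So in the second case $\bar g=\rho(\bar w')$ for some $\bar w'$ in $X$, and $R(\bar w')$ is a conjunct of the type. In both cases $K\vdash R(\bar w')$ and $\bar w\sim\bar w'$ componentwise. Hence $K\vdash R(\bar w)$.

\smallskip
\emph{Inductive step.} Put $K=\tp_{k+1}(G,\rho)\wedge H$. As $\tp_{k+1}\vdash\tp_k$, the induction hypothesis covers the generators in $L_k(X,Z)$.

For fresh variables $Y$ and $\chi\in L_k(X,Y,Z)$, define
\[
\chi^\circ:=\bigvee\{\psi\in L_k(X,Y)\mid\psi\wedge H\vdash\chi\}\ \in L_k(X,Y).
\]
It has two properties:
\begin{gather}
\chi^\circ\wedge H\vdash\chi,\label{eq:circ1}\\
G[H]\models\chi[\rho',\pi\nu]\implies G\models\chi^\circ[\rho,\nu]\qquad\text{for all }\nu\colon Y\to G.\label{eq:circ2}
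\end{gather}
The first is distributivity. For the second, note that extending $\rho$ by $\nu$ does not change $G[H]$. By the induction hypothesis, $\tp_k(G,\rho\cup\nu)$ is then one of the disjuncts of $\chi^\circ$.

Now let $\varphi=\walk\alpha\theta\beta$ be true in $G[H]$. Choose $e_0,\dots,e_n\in G\uplus Z$ such that $\alpha(\pi e_0)$, all $\theta(\pi e_i,\pi e_{i+1})$ and $\beta(\pi e_n)$ hold. Let $z_1,\dots,z_m$ be the terms of this sequence that lie in $Z$, in order. They cut the sequence into blocks, numbered $0,\dots,m$, each a possibly empty sequence in $G$. For block $l$ put
\[
\alpha_l(u):=\begin{cases}\alpha(u)&l=0,\\ \theta(z_l,u)&l>0,\end{cases}
\qquad
\beta_l(v):=\begin{cases}\beta(v)&l=m,\\ \theta(v,z_{l+1})&l<m.\end{cases}
\]
These belong to $L_k(X,Z,u)$ and $L_k(X,Z,v)$ by Lemma~\ref{lem:finite}.

If block $l$ is nonempty, then by \eqref{eq:circ2} it witnesses $\walk{\alpha_l^\circ}{\theta^\circ}{\beta_l^\circ}$ in $(G,\rho)$. This predicate lies in $L_{k+1}(X)$, so it is a conjunct of $\tp_{k+1}(G,\rho)$. By \eqref{eq:circ1} and Lemma~\ref{lem:iteration}(4),
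\begin{equation}\label{eq:block}
K\vdash\walk{\alpha_l}{\theta}{\beta_l}.
\end{equation}
For $m=0$ this is the claim. For $m>0$, we show that $K$ entails each of
\[
\gamma_0:=\exists u\,(\alpha(u)\wedge\theta^*(u,z_1)),\qquad
\gamma_l:=\theta^*(z_l,z_{l+1})\quad(0<l<m),
\]
\[
\gamma_m:=\exists v\,(\theta^*(z_m,v)\wedge\beta(v)).
\]
If block $l$ is nonempty, $\gamma_l$ follows from \eqref{eq:block} and Lemma~\ref{lem:iteration}(1). If it is empty, then $\alpha(z_1)$, $\theta(z_l,z_{l+1})$ or $\beta(z_m)$, respectively, is true in $G[H]$. That predicate lies in $L_k(X,Z)$, so $K$ entails it by the induction hypothesis, and it entails $\gamma_l$. By transitivity of $\theta^*$, we conclude that $K\vdash\gamma_0\wedge\dots\wedge\gamma_m\vdash\varphi$.
\end{proof}

Width $1$ is used in cutting the sequence into blocks: a single element comes either from $G$ or from $Z$, whereas a pair may have one component in each.

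\section{Completeness}\label{sec:complete}

Lemma~\ref{lem:gluing} describes the effect of one circuit on a type. We extend it to all tapes by letting regular expressions act on sets of pointed structures.

Let $D$ be a set of pointed structures over $\bar u$. For a circuit $c(\bar u,\bar v)=\exists\bar z\,H$, glue with $X=\bar u$ and $Z=\bar v\bar z$, and put
\[
D\cdot c:=\{(G[H],\rho'|_{\bar v})\mid(G,\rho)\in D\}.
\]
For the other regular expressions, put
\begin{align*}
D\cdot\bot&:=\emptyset, & D\cdot(e_1\sqcup e_2)&:=D\cdot e_1\cup D\cdot e_2,\\
D\cdot(e_1;e_2)&:=(D\cdot e_1)\cdot e_2, & D\cdot e^*&:=D\cup D\cdot e\cup(D\cdot e)\cdot e\cup\cdots .
\end{align*}
This action preserves unions in $D$. Define
\[
\tau_k(D):=\bigvee_{(G,\rho)\in D}\tp_k(G,\rho).
\]
Even if $D$ is infinite, this is a finite join by Lemma~\ref{lem:finite}.

\begin{lem}\label{lem:invariant}
Let $e\colon U\to V$ be a regular expression over circuits, and $D$ a set of pointed structures over a context with sorts $U$.
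\begin{enumerate}
\item $\tau_k(D);e\le\tau_k(D\cdot e)$ for all $k$.
\item For each $(G_1,\rho_1)\in D\cdot e$ there are $(G,\rho)\in D$ and a homomorphism $g\colon G\to G_1$ such that $(g\rho,\rho_1)\in\sem e_{G_1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both points are by induction on $e$, for all $D$.

(1) Let $e$ be the circuit $\exists\bar z\,H$, and let $(G,\rho)\in D$. Apply Lemma~\ref{lem:gluing} to $\varphi=\tp_k(G[H],\rho'|_{\bar v})$. Since $\bar u$ and $\bar z$ do not occur in $\varphi$, we get $\exists\bar u,\bar z\,(\tp_k(G,\rho)\wedge H)\vdash\varphi$, that is, $\tp_k(G,\rho);e\le\varphi$. Now take joins over $D$.

The cases of $\bot$, $\sqcup$ and composition are immediate. For $e^*$, let $D'=D\cdot e^*$, so that $D\subseteq D'$ and $D'\cdot e\subseteq D'$. The induction hypothesis gives
\[
\tau_k(D');e\le\tau_k(D'\cdot e)\le\tau_k(D').
\]
By \eqref{eq:kozen}, $\tau_k(D);e^*\le\tau_k(D');e^*\le\tau_k(D')$.

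(2) For a circuit take $g=\pi|_G$. For composition and star, compose the homomorphisms and use that they preserve predicates. The other cases are immediate.
\end{proof}

\begin{thm}\label{thm:complete}
Let $t,s\colon P\to Q$ be tapes, with $s$ of width at most $1$. Then $t\le s$ is valid iff $t\le_\KC s$.
\end{thm}
\begin{proof}
Assume that $t\le s$ is valid. By (F2) we may pass to entries, and by bending wires we may assume that $t,s\colon 1\to V$. Write $t$ as a regular expression over circuits, and choose $k$ with $s\in L_k$ by Lemma~\ref{lem:finite}.

Let $D_0$ contain only the empty structure, pointed over the empty context. The lattice $L_k$ over the empty context is generated by nullary atoms and predicates $\walk\alpha\theta\beta$, all of which are false in the empty structure. Its only true element is therefore $\top$, so $\tau_k(D_0)=\id_1$. By Lemma~\ref{lem:invariant}(1),
\[
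t=\tau_k(D_0);t\le\tau_k(D_0\cdot t).
\]
By Lemma~\ref{lem:invariant}(2), every $(G,\rho)\in D_0\cdot t$ satisfies $t$, and hence $s$. Since $s\in L_k$, it is a conjunct of $\tp_k(G,\rho)$. Thus $\tau_k(D_0\cdot t)\le s$.
\end{proof}

The encoding $\mathcal E$ of $\CR$ into tapes \cite[Section 7.2]{BDD25} uses one sort, maps each operation to the corresponding operation of $\KCT$, and preserves the semantics. Its stars are iterations over one variable, so its image has width at most $1$.

\begin{cor}\label{cor:CR}
For all expressions $E_1,E_2$ of $\CR$, we have $E_1\le_\CR E_2$ iff $\mathcal E(E_1)\le_\KC\mathcal E(E_2)$.
\end{cor}

\subsection{Tests and hypotheses}

A theory $\mathbb I$ is a set of inequalities between tapes, and $\le_{\mathbb I}$ is derivability from $\KC$ and $\mathbb I$. A \emph{unary test} is a pair of symbols $R,\bar R\colon A\to 1$, for a sort $A$, with the axioms $R\vee\bar R=\top$ and $R\wedge\bar R=\bot$. With tests, a Hoare triple can be assumed in the usual form $r\le\bot$, where $r$ describes the runs that violate it.

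\begin{cor}\label{cor:theories}
Let $\mathbb I$ consist of the axioms of some unary tests and of finitely many inequalities $r\le\bot$ with $r$ of width at most $1$. If $s$ has width at most $1$, then $t\le s$ holds in all models of $\mathbb I$ in $\Rel$ iff $t\le_{\mathbb I}s$.
\end{cor}
\begin{proof}
Soundness is clear. For the converse, assume as before that $t,s\colon 1\to V$, with $t$ a regular expression over circuits. Let $\delta(x)$ be the conjunction of $R(x)\vee\bar R(x)$ over the tests on the sort of $x$. Obtain $t^\delta$ from $t$ by replacing each circuit $\exists\bar z\,H(\bar u,\bar v,\bar z)$ with $\exists\bar z\,(H\wedge\bigwedge_{x\in\bar u\bar v\bar z}\delta(x))$. Let $\epsilon$ be the disjunction of the existential closures of all $R\wedge\bar R$ and of all entries of the tapes $r$. Then $t=_{\mathbb I}t^\delta$ and $\epsilon=_{\mathbb I}\bot$.

Suppose that $G\models t^\delta[\rho]$, and let $G'$ be the substructure induced on the elements satisfying $\delta$. All witnesses for $t^\delta$ lie in $G'$, so $G'\models t[\rho]$. Either $G'\models\epsilon$, or $G'$ is a model of $\mathbb I$ and then $G'\models s[\rho]$. In both cases $G\models(s\vee\epsilon)[\rho]$. By Theorem~\ref{thm:complete}, $t^\delta\le_\KC s\vee\epsilon$, and so $t\le_{\mathbb I}s$.
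\end{proof}

\section{Incompleteness}\label{sec:incomplete}

We have seen that width $1$ on the right-hand side guarantees completeness. In this section we show that, apart from two degenerate cases, nothing more is possible. We begin with those cases. The first is the familiar canonical-structure argument for conjunctive queries \cite{CM77,BSS18}.

\begin{prop}\label{prop:starfree}
If $t$ has width $0$ and $t\le s$ is valid, then $t\le_\KC s$.
\end{prop}
\begin{proof}
We may assume that $t$ is a predicate $\exists\bar z\,H(\bar x,\bar z)$. Glue $H$ to the empty structure, with $Z=\bar x\bar z$, to obtain $G$ and a surjection $\pi\colon Z\to G$. We claim that $G\models\varphi[\pi\sigma]$ implies $H\vdash\varphi\sigma$, for each predicate $\varphi$ and each substitution $\sigma$ into $Z$.

Proceed by induction on the construction of $\varphi$. Atoms and equalities are the base case of Lemma~\ref{lem:gluing}, and the cases of $\wedge$, $\vee$ and substitution are immediate. For $\exists$ and iteration, name the finitely many witnesses by variables of $Z$, and apply the induction hypothesis and Lemma~\ref{lem:iteration}(1,2).

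Since $G\models t[\pi]$, also $G\models s[\pi]$. The claim gives $H\vdash s$, hence $t\vdash s$.
\end{proof}

\begin{prop}\label{prop:unary}
If every symbol has at most one port, then every tape has width $0$.
\end{prop}
\begin{proof}
In a circuit $\exists\bar z\,H$ over $X$, eliminate the equalities involving $\bar z$ and move the quantifiers inwards. The result is a conjunction of atoms and equalities over $X$, and of sentences $\exists z\,(R_1(z)\wedge\dots\wedge R_m(z))$ with $m\ge0$. Hence each context has finitely many predicates of width $0$.

Let $\theta$ have width $0$, and let $\theta_n$ express reachability in at most $n$ steps of $\theta$. The chain $\theta_0\vdash\theta_1\vdash\cdots$ has width $0$, so $\theta_{n+1}=\theta_n$ for some $n$. Then $\theta^*=\theta_n$ by Lemma~\ref{lem:iteration}(1--3).
\end{proof}

\subsection{Queue machines as tapes}

A \emph{queue machine} $M$ has a finite set of states with an initial state $q_0$, a finite alphabet $\Gamma$ containing a letter $\#$, an initial word $w_0$, and a transition function $\delta$. If $\delta(q,a)=(q',z)$, then in state $q$ it removes $a$ from the front of the queue, appends the word $z$, and enters $q'$. It stops when the queue is empty.

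If the run lasts at least $i$ steps, let $q_i$ be the state after $i$ steps and $o_i$ the concatenation of $w_0$ and the words appended so far. The queue is then $o_i$ without its first $i$ letters. So $i\le|o_i|$, with equality exactly when $M$ stops. The \emph{history} $h$ is the finite or infinite limit of the $o_i$. We say that $M$ \emph{rejects} if $\#$ occurs in $h$, and \emph{accepts} if it stops without rejecting.

Queue machines simulate Turing machines \cite{SS63}. Thus, from a Turing machine with its input, one can compute a queue machine that accepts, rejects or does neither exactly as the Turing machine does.

Suppose now that $\Sigma$ has a symbol $R$ with at least two ports. Put $E(x,y):=\exists\bar z\,R(x,y,\bar z)$, and let $A$ and $B$ be the sorts of $x$ and $y$, possibly equal. Take parameters $p_a$ of sort $A$, for $a\in\Gamma$, and $b_j$ of sort $B$, for $j\in\Z_3$. Each letter $a$ becomes a predicate of width $0$:
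\[
a(x,x'):=\bigvee_{j\in\Z_3}E(x,b_j)\wedge E(x',b_{j+1})\wedge\exists y\,\big(E(x,y)\wedge E(x',y)\wedge E(p_a,y)\big).
\]

\begin{lem}\label{lem:path}
For each word $w=a_1\cdots a_n$ there are a structure $G_w$ containing $0,\dots,n$, and values of the parameters, such that $a(x,x')$ holds iff $(x,x')=(i-1,i)$ for some $i$ with $a_i=a$.
\end{lem}
\begin{proof}
Give every sort the same carrier, consisting of distinct elements $0,\dots,n$, $e_1,\dots,e_n$, $p_a$ and $b_j$. Let $E$ consist of the pairs $(i,b_{i\bmod3})$ for $0\le i\le n$, and $(i-1,e_i)$, $(i,e_i)$, $(p_{a_i},e_i)$ for $1\le i\le n$. Let $R$ hold whenever its first two arguments are in $E$.

In $a(x,x')$, the first two conjuncts force $x,x'\in\{0,\dots,n\}$ with $x'\equiv x+1\pmod3$. The rest forces $x,x'\in\{i-1,i\}$ for some $i$ with $a_i=a$. This gives one implication, and the other is clear.
\end{proof}

For a word $w$, write $w(x,y)$ for the composite of its letters, which is $x=y$ if $w$ is empty. Let $d_w(x)$ say that a path from $x$ deviates from $w$. That is, $d_w(x)$ is the disjunction of $\exists y\,(w'c)(x,y)$ over all prefixes $w'c'$ of $w$ and letters $c\ne c'$.

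We simulate $M$ with two heads, $u$ at the front of the queue and $v$ at its back. A transition $\delta(q,a)=(q',z)$ gives the \emph{move} $a(u,u')\wedge z(v,v')$ from $q$ to $q'$. By Kleene's theorem, the sequences of moves from $q_0$ to $q$ are described by a regular expression in the moves. Reading its stars as iterations over pairs, we obtain a predicate $\mathit{run}_q(u,v,u',v')$ of width at most $2$. Define
\begin{align*}
\mathit{err}_q(u,v)&:=\Big(u=v\wedge\bigvee_{c\in\Gamma}\exists y\,c(v,y)\Big)\vee\bigvee_{\substack{a\in\Gamma\\ \delta(q,a)=(q',z)}}\big(\exists y\,a(u,y)\big)\wedge d_z(v),\\
s_M(x)&:=d_{w_0}(x)\vee\bigvee_q\exists y,u,v\,\big(w_0(x,y)\wedge\mathit{run}_q(x,y,u,v)\wedge\mathit{err}_q(u,v)\big),\\
t_M(x)&:=\exists y,y'\,\Big(\Big(\bigvee_{a\in\Gamma}a\Big)^*(x,y)\wedge\#(y,y')\Big).
\end{align*}
Then $t_M$ has width at most $1$ and $s_M$ has width at most $2$.

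\begin{lem}\label{lem:history}
Let $w\in\Gamma^*$.
\begin{enumerate}
\item If $w$ is not a prefix of $h$, then $\exists y\,w(x,y)\le s_M(x)$ is valid.
\item If $w$ is a prefix of $h$, then $s_M(0)$ is false in $G_w$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x=x_0,x_1,\dots$ be a path labelled $w$ in some structure. Let $w'$ be the longest common prefix of $w$ and $h$, and $c$ the next letter of $w$. If $w_0$ is not a prefix of $w'$, then $d_{w_0}(x)$ holds. Otherwise, take the largest $i$ such that $o_i$ is defined and is a prefix of $w'$; it exists because $i\le|o_i|$. The first $i$ moves of the run lead from $(x_0,x_{|w_0|})$ to $(x_i,x_{|o_i|})$, in state $q_i$.

If $M$ stops there, then $i=|o_i|$ and $w'=h$. The heads coincide and a $c$-edge leaves them, so $\mathit{err}_{q_i}$ holds. If $M$ does not stop, the edge from $x_i$ to $x_{i+1}$ carries the letter that it reads next, and $w'$ is a proper prefix of $o_{i+1}=o_iz$. Hence $d_z(x_{|o_i|})$ holds, and again so does $\mathit{err}_{q_i}$.

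(2) Clearly $d_{w_0}(0)$ is false. We show by induction that $i$ moves from $(0,|w_0|)$ can only lead to $(i,|o_i|)$ in state $q_i$, and that $\mathit{err}_{q_i}$ is false there. If $i=|o_i|$, then $h=o_i$, so no edge leaves $i$: there is neither a further move nor an error. If $i<|o_i|$, an edge leaving $i$ can only carry the letter that $M$ reads next. The only possible move is then the next step of $M$, and the path from $|o_i|$ does not deviate from the word it appends.
\end{proof}

\begin{prop}\label{prop:machine}
The inclusion $t_M\le s_M$ is valid iff $M$ does not reject. If $M$ accepts, then it is derivable.
\end{prop}
\begin{proof}
If $M$ rejects, let $w$ be a prefix of $h$ ending in $\#$. In $G_w$, $t_M(0)$ is true and $s_M(0)$ is false. If $M$ does not reject, then no word ending in $\#$ is a prefix of $h$, and validity follows from Lemma~\ref{lem:history}(1).

If $M$ accepts, then $h$ is finite. Let $m(x)$ be the disjunction of $\exists y\,w(x,y)$ over the words $w$ of length at most $|h|+1$ that are not prefixes of $h$. Every word ending in $\#$ has such a $w$ as a prefix, so $t_M\le m$ is valid. By Lemma~\ref{lem:history}(1), so is $m\le s_M$. Since $m$ has width $0$, the first inclusion is derivable by Theorem~\ref{thm:complete}, and the second by Proposition~\ref{prop:starfree}.
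\end{proof}

\subsection{The classification}

In the decision problems below, tapes are given by expressions that witness their width.

\begin{thm}\label{thm:classification}
Let $i,j\in\N\cup\{\omega\}$, and consider the inclusions $t\le s$ over $\Sigma$ with $t$ of width at most $i$ and $s$ of width at most $j$.
\begin{enumerate}
\item If $i=0$, or $j\le1$, or every symbol has at most one port, then all the valid ones are derivable, and derivability is decidable.
\item Otherwise, validity is $\Pi^0_1$-complete, so neither $\KC$ nor any other sound recursively enumerable system derives all the valid ones. Moreover, derivability in $\KC$ is undecidable.
\end{enumerate}
\end{thm}
\begin{proof}
Derivability is recursively enumerable. So is invalidity: if $t$ holds and $s$ fails at some point of a structure, the same is true in the finite substructure on that point and the witnesses for $t$. Hence (1) follows from Theorem~\ref{thm:complete} and Propositions~\ref{prop:starfree} and~\ref{prop:unary}.

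In case (2), the class contains all the inclusions $t_M\le s_M$. By Proposition~\ref{prop:machine}, validity is $\Pi^0_1$-hard, and so it is not recursively enumerable. By the same proposition and soundness, the set of $M$ with $t_M\le_\KC s_M$ contains all accepting machines and no rejecting one. No decidable set separates accepting from rejecting Turing machines, so this set is undecidable.
\end{proof}

\section{Kleene Algebras of Relations}\label{sec:allegories}

The derivation in Example~\ref{ex:scc} leaves the signature of $\CR$. We now show that the obvious axioms within that signature do not derive \eqref{eq:scc}. By a \emph{star-free law} we mean an equation or quasi-equation that does not mention $(\cdot)^*$ and holds for binary relations. Its variables may be instantiated with arbitrary expressions.

\begin{thm}\label{thm:allegory}
The inclusion \eqref{eq:scc} does not follow from the laws \eqref{eq:kozen}, the equation $(f^\dagger)^*=(f^*)^\dagger$, and all the star-free laws.
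\end{thm}
\begin{proof}
We construct an algebra of relations in which every operation except the star is the standard one. It therefore satisfies all star-free laws.

Identify a subset $S$ of the group $\Z\times\Z\times\Z_2$ with the relation $\{(x,y)\mid y-x\in S\}$. Composition is then the sum of sets, and is commutative. For $p,q\in\N\cup\{\infty\}$ and $\varepsilon\in\{0,1\}$, subject to
\begin{equation}\label{eq:constraint}
\varepsilon=1\quad\text{whenever }p=\infty\text{ or }q=\infty,
\end{equation}
define the \emph{box}
\[
[p,q,\varepsilon]:=\{(m,n,i)\mid -q\le m\le p,\ -q\le n\le p,\ i\in\{0,\varepsilon\}\}.
\]
We have $\id=[0,0,0]$, $\top=[\infty,\infty,1]$, $[p,q,\varepsilon]^\dagger=[q,p,\varepsilon]$, and
\begin{align*}
[p,q,\varepsilon];[p',q',\varepsilon']&=[p+p',\,q+q',\,\max(\varepsilon,\varepsilon')],\\
[p,q,\varepsilon]\cap[p',q',\varepsilon']&=[\min(p,p'),\,\min(q,q'),\,\min(\varepsilon,\varepsilon')].
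\end{align*}
These operations preserve \eqref{eq:constraint}. Hence the set $\mathcal A$ of finite unions of boxes is closed under all the star-free operations.

A box $[p,q,\varepsilon]$ contained in a finite union of boxes is contained in one of them. To see this, consider the point $(p,-q,\varepsilon)$, with $\infty$ replaced by an integer larger than all the finite bounds in the union. Any box of the union containing this point contains $[p,q,\varepsilon]$.

For $S=\bigcup_k[p_k,q_k,\varepsilon_k]$, define $S^\circledast:=[\hat p,\hat q,\hat\varepsilon]$ as follows. Put $\hat p=\infty$ if some $p_k>0$, and $\hat p=0$ otherwise; define $\hat q$ likewise; and put $\hat\varepsilon=1$ iff $S\not\subseteq\id$. This box depends only on $S$, is transitive, and contains $\id$ and $S$. So the two inequalities of \eqref{eq:kozen} hold for $\circledast$. Clearly $\circledast$ commutes with converse.

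For the implications, suppose that $T\in\mathcal A$ and $T;S\subseteq T$. Write $T$ as a finite union of pairwise incomparable boxes, and let $\beta=[p,q,\varepsilon]$ be one of them. The box $\beta;[p_k,q_k,\varepsilon_k]$ contains $\beta$ and is contained in one of the boxes of $T$, so it equals $\beta$. Therefore $p_k>0$ implies $p=\infty$, $q_k>0$ implies $q=\infty$, and $\varepsilon_k=1$ implies $\varepsilon=1$. By \eqref{eq:constraint}, $\varepsilon=1$ in all three cases. It follows that $\beta;S^\circledast=\beta$, and so $T;S^\circledast\subseteq T$. The other implication holds by commutativity.

Finally, let $a=[1,0,0]$. Then $a^\circledast=[\infty,0,1]$ and $(a^\dagger)^\circledast=[0,\infty,1]$. The left-hand side of \eqref{eq:scc} is $[0,0,1]$, while the right-hand side is $[0,0,0]^\circledast=[0,0,0]$.
\end{proof}

The failure is not caused by converse. Doumane and Pous \cite{DP18} proved that the laws of Kleene algebra and of distributive lattices are complete for identity-free Kleene lattices. Once the identity is added, no set of star-free laws restores completeness.

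\begin{prop}\label{prop:lattice}
In the signature of $\CR$ without $(\cdot)^\dagger$ and $\top$, the valid inclusion
\begin{equation}\label{eq:loop}
\id\cap(a^*;b)\ \le\ \big(a;(\id\cap(a^*;b;a^*))\big)^*;b
\end{equation}
does not follow from \eqref{eq:kozen} and all the star-free laws in that signature.
\end{prop}
\begin{proof}
See Appendix~\ref{app:lattice}.
\end{proof}

\section{Concluding remarks}

We proved that the axioms of Kleene-Cartesian tapes derive every valid inclusion whose right-hand side has width at most $1$ (Theorem~\ref{thm:complete}), and hence every law of $\CR$ (Corollary~\ref{cor:CR}). We then classified completeness and decidability for all widths and signatures (Theorem~\ref{thm:classification}).

Describing a glued structure through finitely many types is the method of Feferman and Vaught \cite{FV59}. Related finite-state arguments decide containment of recursive queries \cite{Cou91,BKR14}, including monadic queries with parameters close to our predicates of width $1$. A decomposition theorem of this kind also underlies Nakamura's proof that $\CR$ is \textsc{ExpSpace}-complete \cite{Nak25}. Gheerbrant and ten Cate \cite{GtC12} use composition of types to axiomatise unary transitive closure logic, with negation, on finite trees. What Lemma~\ref{lem:gluing} adds is that positive types compose \emph{derivably}, so that they can serve as invariants for Kozen's induction rule.

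On the negative side, undecidability of containment for Datalog is due to Shmueli \cite{Shm93}. Obtaining undecidability of derivability from inseparable sets of machines follows work on Kleene algebra with commutativity conditions \cite{Kuz23,AZG25}. The star in Theorem~\ref{thm:allegory} overshoots the union of the powers, as in Kozen's example of a Kleene algebra that is not $*$-continuous \cite{Koz90}.

Our axiomatisation of $\CR$ lives in the larger language of tapes. Within the signature of $\CR$, already the star-free equations have no finite equational basis \cite{HM00,DP20}, and by Theorem~\ref{thm:allegory} further axioms for the star are needed. We do not settle whether finitely many further quasi-equations suffice over the star-free laws. Finite axiomatisability in the original signature is open even when intersection is only taken with the identity \cite{Nak26}, a fragment that contains \eqref{eq:loop}.

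\begin{thebibliography}{BSSS21}

\bibitem[AZG25]{AZG25} A.~Azevedo de Amorim, C.~Zhang and M.~Gaboardi. Kleene algebra with commutativity conditions is undecidable. In \emph{CSL}, 2025.

\bibitem[BDD25]{BDD25} F.~Bonchi, A.~Di Giorgio and E.~Di Lavore. A diagrammatic basis for computer programming. arXiv:2512.07240, 2025.

\bibitem[BDS23]{BDS23} F.~Bonchi, A.~Di Giorgio and A.~Santamaria. Deconstructing the calculus of relations with tape diagrams. \emph{Proc. ACM Program. Lang.}, 7(POPL):1864--1894, 2023.

\bibitem[BKR14]{BKR14} P.~Bourhis, M.~Kr\"otzsch and S.~Rudolph. Query containment for highly expressive Datalog fragments. arXiv:1406.7801, 2014.

\bibitem[BSS18]{BSS18} F.~Bonchi, J.~Seeber and P.~Soboci\'nski. Graphical conjunctive queries. In \emph{CSL}, 2018.

\bibitem[BSSS21]{BSSS21} F.~Bonchi, A.~Santamaria, J.~Seeber and P.~Soboci\'nski. On doctrines and Cartesian bicategories. In \emph{CALCO}, 2021.

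\bibitem[CM77]{CM77} A.~K. Chandra and P.~M. Merlin. Optimal implementation of conjunctive queries in relational data bases. In \emph{STOC}, 1977.

\bibitem[Cou91]{Cou91} B.~Courcelle. Recursive queries and context-free graph grammars. \emph{Theoret. Comput. Sci.}, 78, 1991.

\bibitem[CW87]{CW87} A.~Carboni and R.~F.~C. Walters. Cartesian bicategories I. \emph{J. Pure Appl. Algebra}, 49:11--32, 1987.

\bibitem[DP18]{DP18} A.~Doumane and D.~Pous. Completeness for identity-free Kleene lattices. In \emph{CONCUR}, 2018.

\bibitem[DP20]{DP20} A.~Doumane and D.~Pous. Non axiomatisability of positive relation algebras with constants, via graph homomorphisms. In \emph{CONCUR}, 2020.

\bibitem[EB95]{EB95} Z.~\'Esik and L.~Bern\'atsky. Equational properties of Kleene algebras of relations with conversion. \emph{Theoret. Comput. Sci.}, 137, 1995.

\bibitem[FV59]{FV59} S.~Feferman and R.~L. Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.}, 47, 1959.

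\bibitem[GtC12]{GtC12} A.~Gheerbrant and B.~ten Cate. Complete axiomatizations of fragments of monadic second-order logic on finite trees. \emph{Log. Methods Comput. Sci.}, 8(4), 2012.

\bibitem[HM00]{HM00} I.~Hodkinson and Sz.~Mikul\'as. Axiomatizability of reducts of algebras of relations. \emph{Algebra Universalis}, 43, 2000.

\bibitem[Koz90]{Koz90} D.~Kozen. On Kleene algebras and closed semirings. In \emph{MFCS}, 1990.

\bibitem[Koz94]{Koz94} D.~Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. \emph{Inf. Comput.}, 110(2):366--390, 1994.

\bibitem[Kuz23]{Kuz23} S.~L. Kuznetsov. On the complexity of reasoning in Kleene algebra with commutativity conditions. In \emph{ICTAC}, 2023.

\bibitem[Nak25]{Nak25} Y.~Nakamura. Derivatives on graphs for the positive calculus of relations with transitive closure. \emph{Log. Methods Comput. Sci.}, 21(4), 2025.

\bibitem[Nak26]{Nak26} Y.~Nakamura. The equational theory of relational Kleene algebra with graph loop is PSPACE-complete. In \emph{FSCD}, 2026. arXiv:2512.22930.

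\bibitem[Pou18]{Pou18} D.~Pous. On the positive calculus of relations with transitive closure. In \emph{STACS}, 2018.

\bibitem[Shm93]{Shm93} O.~Shmueli. Equivalence of Datalog queries is undecidable. \emph{J. Logic Programming}, 15, 1993.

\bibitem[SS63]{SS63} J.~C. Shepherdson and H.~E. Sturgis. Computability of recursive functions. \emph{J. ACM}, 10, 1963.

\bibitem[Tar41]{Tar41} A.~Tarski. On the calculus of relations. \emph{J. Symbolic Logic}, 6, 1941.

\end{thebibliography}

\appendix

\section{Appendix to Section~\ref{sec:allegories}}\label{app:lattice}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
The inclusion \eqref{eq:loop} is valid: if an $a$-path from $x$ to $y$ is closed by a $b$-edge from $y$ to $x$, then $a^*;b;a^*$ relates each of its vertices to itself.

For the countermodel, let $X=\Z\times\Z_2$, and let $X^-$ and $X^+$ consist of the points $(m,i)$ with $m\le0$ and $m\ge0$, respectively. For $n\in\N$ put
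\[
T_n:=\{((m,i),(m',i))\mid 0\le m'-m\le n\},\qquad T_\infty:=\{((m,i),(m',j))\mid m\le m'\}.
\]
Call a subset of $X^\pm$ \emph{tame} if it is all of $X^\pm$, or if it is finite and contains, with $(m,i)$, every $(m',i)$ with $m'$ between $0$ and $m$. Tame sets are closed under finite unions and intersections. Call $P\subseteq X^-\times X^+$ \emph{local} if all its rows and columns are tame. Let $\mathcal B$ be the set of relations $T\cup P$, with $P$ local and $T$ either empty or one of $T_0,T_1,\dots,T_\infty$.

\smallskip
\emph{Closure.} The relations $T_0=\id,T_1,\dots,T_\infty$ form a chain closed under composition, and $T_\infty$ contains every local relation. Local relations are closed under union, intersection, and intersection with each $T_n$. Let $P,P'$ be local and $n\le\infty$.

Each row of $P;P'$ is a union of at most two rows of $P'$, because $X^-\cap X^+$ has two points; columns are symmetric. Each column of $P;T_n$ is a finite union of columns of $P$. Each row of $P;T_n$ is the image of a tame set under $T_n$, which is again tame. So $P;P'$, $P;T_n$ and, symmetrically, $T_n;P$ are local. Hence $\mathcal B$ contains $\emptyset$ and $\id$, and is closed under composition, union and intersection.

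\smallskip
\emph{The star.} Let $f=T\cup P$. If $T\subseteq\id$, let $f^\circledast$ be the usual closure of $f$. It equals $\id\cup P\cup P^2\cup P^3$, since the inner points of a $P$-path lie in $X^-\cap X^+$. So it belongs to $\mathcal B$ and satisfies \eqref{eq:kozen}.

If $T\supseteq T_1$, let $f^\circledast:=T_\infty$, a preorder containing $f$. Suppose that $l=T'\cup P'$ satisfies $l;f\subseteq l$. Then each nonempty row of $l$ is infinite. The row at $(1,0)$ shows that $T'$ is empty or $T_\infty$. In the second case $l=T_\infty$, and in the first all nonempty rows of $l$ equal $X^+$. Either way, $l;T_\infty\subseteq l$. The other implication of \eqref{eq:kozen} is symmetric.

\smallskip
\emph{The failure.} Let $a=T_1$ and $b=\{((0,1),(0,0))\}$, which is local. Since $a^\circledast=T_\infty$, the left-hand side of \eqref{eq:loop} relates $(0,0)$ to itself. On the right, $\id\cap(a^\circledast;b;a^\circledast)$ is the identity on $X^-\cap X^+$. Composing $a$ with it gives a local relation that preserves the second coordinate, and whose star is the usual one. That star does not relate $(0,0)$ to $(0,1)$, so the right-hand side does not relate $(0,0)$ to itself.
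\end{proof}

\end{document}
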